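\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\newcommand{\PP}{\mathcal P}
\newcommand{\FI}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thermodynamics Beyond a Single Distribution:\\ Which Processes Are Quasistatic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized statistical thermodynamics represents a given probability distribution as the most probable one under a selection functional built for it. The differential relations of thermodynamics, however, refer to a path of distributions that share one functional. We determine which paths have such a functional. If only thermodynamic stability is required, every continuous path indexed by its mean has one, and its entropy may be any differentiable, strictly concave function of the mean. A functional with concave logarithm exists if and only if the relative entropy accumulated under fair random driving of the mean is bounded on every compact range. We find all possible equations of state, the smallest of them, and the largest functional for each. On the integers we prove that the finite ensembles converge to the prescribed path. The criterion holds for Markov jump processes with finite activity and nonzero mean velocity, and for Smoluchowski aggregation under any kernel of at most product growth while the second moment stays bounded.
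\end{abstract}

\maketitle

\section{Introduction}

When is a stochastic process a thermodynamic process? Matsoukas \cite{M19} showed that a probability distribution $f$ on $x\geq0$ is the most probable distribution under a suitable selection functional $W$, and that it thereby acquires a temperature, partition functions and a second law. He called a path of distributions \textit{quasistatic} if it is traced by changing the mean at fixed $W$. His construction starts from one distribution, so along an evolving family it returns a different $W$ at every instant. It leaves open whether a given process is quasistatic.

Later work defines $W$ from the transitions of a finite population \cite{M20a,M20b}. For aggregation this gives closed forms for the constant, sum and product kernels, while for general kernels the scaling limit is assumed \cite{M20b}. Rigorous limit theorems cover linear functionals \cite{Janson}, whose paths are exponential families. Among related inverse problems, Domenikos, Chew and Leong \cite{DCL} construct a concave entropy that is maximized by one given histogram, and Kucherenko and Quas \cite{KQ} realize prescribed pressure functions in symbolic dynamics. We know of no earlier characterization of the paths that a fixed selection functional can produce.

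This paper gives that characterization, with the path and the equation of state prescribed together. Theorem 1 extends the theorem of Ref.~\onlinecite{M19} from one distribution to every continuous process. Theorem 2 gives necessary and sufficient conditions, with no regularity hypothesis, for $\log W$ to be concave. Theorem 3 verifies these conditions for jump processes and for aggregation. Theorem 4 shows that the functionals produce the process in finite ensembles of growing size.

Several tools are borrowed. Envelopes of affine functions go back to Rockafellar and Afriat \cite{Rock,Afriat}, and convex envelopes of penalized functions are used in extension theory \cite{AM}. Building a concave function as a supremum over martingales is the method of Pisier and Burkholder \cite{Pisier,Burk}.

\section{The Calculus of a Single Distribution}

The variable $x$ ranges over $[0,\infty)$ or over $\{1,2,\dots\}$; in the second case integrals are sums. Let $\PP$ be the convex set of normalized distributions $h$ with finite mean $\bar h$ and finite entropy $S[h]=-\int h\log h\,dx$. We write $D(h\|g)=\int h\log(h/g)\,dx$. A selection functional is a map $\log W:\PP\to[-\infty,\infty)$, extended by $\log W[Nh]=N\log W[h]$. Set
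\begin{equation}
\Phi[h]=S[h]+\log W[h].
\end{equation}
We call $\log w$ the variational derivative of $\log W$ at $f$ if $\log W[f]=\int f\log w\,dx$ and
\begin{equation}\label{deriv}
\log W[f(1+\eps\psi)]=\log W[f]+\eps\int f\psi\log w\,dx+o(\eps)
\end{equation}
for all bounded $\psi$ with $\int f\psi\,dx=0$.

For one distribution $f$ with mean $m$, the theorem of Ref.~\onlinecite{M19} provides a $W$ with three properties.

(a) \textit{Second law.} $\Phi[h]\leq\log\omega$ whenever $\bar h=m$, with equality exactly at $h=f$.

(b) \textit{Canonical form.} $f=we^{-\beta x}/q$, where $\log w$ is the variational derivative at $f$.

(c) \textit{Legendre relations.} $\log\omega$ is concave in $m$, and
\begin{equation}\label{legendre}
\beta=\frac{d\log\omega}{dm},\qquad m=-\frac{d\log q}{d\beta},\qquad \log\omega=\beta m+\log q .
\end{equation}

The functional exhibited there is $\log W[h]=\int h\log f\,dx$. Its quasistatic path consists of the distributions proportional to $fe^{-\beta x}$, whatever process produced $f$. If $f$ has no finite exponential moment, that path ends at $f$ and the derivative of $\log q$ is one-sided.

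\section{Theory}

A \textit{process} is a family $f_m\in\PP$, indexed by an open interval $I$, such that $f_m$ has mean $m$. We say that $W$ \textit{generates} the process with \textit{equation of state} $s:I\to\mathbb R$ if (a) holds for every $m\in I$ with $f=f_m$ and $\log\omega=s(m)$. Given $s$ and slopes $\beta(u)$, define
\begin{gather}
\ell_u(x)=s(u)+\beta(u)(x-u),\qquad \log w_u(x)=\log f_u(x)+\ell_u(x),\label{wu}\\
B(v,u)=\ell_u(v)-s(v),\qquad \Delta(v,u)=D(f_v\|f_u).
\end{gather}
With $\log q=s(u)-\beta(u)u$, Eq.~(\ref{wu}) reads $f_u=w_ue^{-\beta x}/q$. If $s$ is differentiable and strictly concave and $\beta=s'$, then (c) is ordinary Legendre duality. The problem is to obtain (a) and (b) for all $m$ from a single $W$.

\subsection{Stable Selection}

Call $W$ \textit{stable} if $\Phi$ is concave. This is the stability condition used in Ref.~\onlinecite{M19}. Let $\|g\|$ be the supremum of $\int g\varphi\,dx$ over 1-Lipschitz functions with $|\varphi|\leq1$. This norm metrizes weak convergence of probability distributions, and we call a process \textit{continuous} if it is continuous in this norm. We measure the distance from $h$ to the process by
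\begin{equation}
\rho[h]=\inf_{u\in I}\left\{\|h-f_u\|^2+(\bar h-u)^2\right\}.
\end{equation}
For $\bar h\in I$ put
\begin{equation}\label{Wstable}
\log W[h]=-S[h]+\sup\sum_i\lambda_i\left\{s(\bar h_i)-\rho[h_i]\right\},
\end{equation}
where the supremum runs over finite mixtures $h=\sum_i\lambda_ih_i$ with $h_i\in\PP$ and $\bar h_i\in I$. Put $W[h]=0$ if $\bar h\notin I$. The supremum makes $\Phi$ concave. Strict concavity of $s$ penalizes mixtures of different members of the process, and this leaves $f_m$ as the only maximizer at mean $m$ (see Supplementary Information).

\subsection{Concave Selection}

The functional in Eq.~(\ref{Wstable}) is free to cancel the entropy of the sample. That freedom is lost if $\log W$ is itself concave, in which case we call $W$ \textit{concave}. This class contains the linear and entropic functionals of Ref.~\onlinecite{M19}, and all mean-field pair energies with positive semidefinite kernel. Every concave $W$ is stable.

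If a concave $W$ generates the process, then $s$ is concave and the second law holds with a remainder:
\begin{equation}\label{sharp}
\Phi[h]\leq\ell_u(\bar h)-D(h\|f_u)\qquad(u,\bar h\in I).
\end{equation}
Here $\beta(u)$ is the slope of any supporting line of $s$ at $u$. This is a form of the three-point inequality \cite{Csiszar,CT}, and our derivation needs no differentiability of $W$. Taking $h=f_v$ eliminates $W$:
\begin{equation}\label{adm}
\Delta(v,u)\leq s(u)+\beta(u)(v-u)-s(v)\qquad(u,v\in I).
\end{equation}
We call $s$ \textit{admissible} if Eq.~(\ref{adm}) holds for some slopes $\beta(u)$. Such an $s$ is strictly concave, because $\Delta(v,u)>0$ for $v\neq u$. We call $s$ \textit{strictly admissible} if $(1+\delta)\Delta\leq B$ for some $\delta>0$. Multiplying an admissible function by $1+\delta$ makes it strictly admissible.

Equation (\ref{sharp}) says that $\log W$ lies below each linear functional $\int h\log w_u\,dx$. The largest candidate is therefore the \textit{envelope}
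\begin{equation}\label{envelope}
\log W_s[h]=\inf_{u\in I}\int h(x)\log w_u(x)\,dx .
\end{equation}
It generates the process whenever $s$ is admissible.

\subsection{Fair Driving}

Equation (\ref{adm}) still contains the unknown function $s$. To remove it, move the mean at random and without drift inside a compact interval $J\subset I$. A \textit{fair driving} from $m$ is a martingale $X_0=m,X_1,\dots,X_n$ that takes finitely many values, all in $J$. Define
\begin{equation}\label{sigma}
\sigma_J(m)=\sup\ \E\sum_{k=0}^{n-1}D\left(f_{X_{k+1}}\|f_{X_k}\right),
\end{equation}
with the supremum over fair drivings of all lengths. This quantity depends on the process alone.

When Eq.~(\ref{adm}) is summed along a fair driving, the terms in $\beta$ average to zero and the terms in $s$ telescope. Thus $\sigma_J$ is finite. Conversely, a finite $\sigma_J$ satisfies Eq.~(\ref{adm}) in the interior of $J$, and these local equations of state can be joined into one on $I$.

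\section{Generalized Thermodynamics of Processes}

We collect the preceding results in two theorems. All proofs are in the Supplementary Information.

\begin{quote}
\textbf{Theorem 1.} \em Let $(f_m)_{m\in I}$ be any continuous process and $s$ any differentiable, strictly concave function on $I$. The functional in Eq.~(\ref{Wstable}) is stable and satisfies (a), (b) and (c) at every $m\in I$, with $f=f_m$ and $\log\omega=s(m)$.
\end{quote}

\begin{quote}
\textbf{Theorem 2.} \em For any process the following are equivalent:

(i) a concave functional generates it;

(ii) it has an admissible function $s$;

(iii) $\sigma_J$ is finite for every compact interval $J\subset I$.

When these hold, the equations of state that occur in (i) are exactly the admissible functions. For each of them $W_s$ generates the process, and every concave $W$ that generates it with the same $s$ satisfies $W[h]\leq W_s[h]$ for $\bar h\in I$. If $s$ is strictly admissible and differentiable, $W_s$ also satisfies (b) and (c) at every $m$. Finally, $\sigma_J$ is the smallest nonnegative admissible function on the interior of $J$.
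\end{quote}

\subsection{Contact with Fisher Information}

The Fisher information of the process is $\FI(m)=4\|\partial_m\sqrt{f_m}\|_2^2$, with the derivative taken in $L^2$. We say that the process has \textit{finite action} if $m\mapsto\sqrt{f_m}$ is locally absolutely continuous in $L^2$ and $\FI$ is locally integrable.

\begin{quote}
\textbf{Corollary.} \em (i) A process generated by a concave functional has finite action, and for almost every $m$
\begin{equation}\label{fisher}
\frac{d^2\log\omega}{dm^2}\leq-\FI(m).
\end{equation}

(ii) Suppose that for each compact $J$ there is $C_J$ with $f_v\leq C_Jf_u$ for $u,v\in J$. Then finite action is also sufficient.

(iii) There is a concave $W$ that satisfies (a), (b) and (c) along the whole process, with $\log\omega$ of class $C^\infty$, if and only if for each compact $J$ there is $C_J$ with
\begin{equation}\label{quadratic}
D(f_v\|f_u)\leq C_J(v-u)^2\qquad(u,v\in J).
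\end{equation}
\end{quote}

Equation (\ref{fisher}) sharpens the stability inequality $d^2\log\omega/dm^2\leq0$. For linear functionals it is an equality, the known relation between Fisher information and canonical fluctuations \cite{Crooks}.

These results contain the theorem for a single distribution. If $f\in\PP$ is not a point mass, choose a bounded $\psi$ with $\int f\psi\,dx=0$ and $\int xf\psi\,dx\neq0$. For small $|\theta|$ the distributions $f(1+\theta\psi)$ form a process. It obeys Eq.~(\ref{quadratic}), since $D(h\|g)\leq\int(h-g)^2/g\,dx$. Hence (a), (b) and (c) hold at $f$ with two-sided derivatives, even if $f$ has a heavy tail.

\subsection{Contact with Kinetics}

Equation (\ref{quadratic}) can be verified without solving the dynamics. We do this for jump processes and for the Smoluchowski equation
\begin{equation}\label{smol}
\dot c_x=\frac12\sum_{i+j=x}K_{ij}c_ic_j-c_x\sum_{j\geq1}K_{xj}c_j ,
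\end{equation}
whose moments we denote by $M_k=\sum_xx^kc_x$.

\begin{quote}
\textbf{Theorem 3.} \em Let $p_t$ be either of the following.

(i) The law of a time-homogeneous Markov jump process whose expected number of jumps $A(t)$ up to time $t$ is finite. Here $t$ ranges over an open interval of positive times on which $p_t\in\PP$ and the mean has a continuous, nonzero derivative.

(ii) The size distribution $c(t)/M_0(t)$, $0<t<T$, of a nonzero, nonnegative solution of Eq.~(\ref{smol}), where $0<K_{ij}=K_{ji}\leq\kappa ij$ and $M_2$ is locally bounded on $[0,T)$.

Then $p_t$, indexed by its mean, satisfies Eq.~(\ref{quadratic}). One concave functional therefore gives (a), (b) and (c) throughout the evolution, with a smooth equation of state.
\end{quote}

Detailed balance is not required in (i). The solutions in (ii) exist for all initial data with finite $M_2$, and $T=\infty$ if $K_{ij}$ is at most a multiple of $i+j$ \cite{Norris}. In particular, Brownian coagulation is quasistatic at all positive times.

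\subsection{Which $W$?}

Many functionals produce the same distribution \cite{M19}. Once the process and its equation of state are fixed, Theorem 2 singles out the largest concave one. We illustrate this with the three distributions considered in Ref.~\onlinecite{M19}, now letting their mean range over $(0,\infty)$. Write $\lambda=v/u$. For $s=c\log m+\text{const}$ we have $B=c(\lambda-1-\log\lambda)$.

\begin{enumerate}
\item \textit{Exponential process.} Here $\Delta=\lambda-1-\log\lambda$, so $s=c(1+\log m)$ is admissible exactly when $c\geq1$. The envelope is
\begin{equation}
\log W_s[h]=(c-1)(1+\log\bar h).
\end{equation}
The case $c=1$ is unbiased selection. The case $c=2$ is the equation of state of the entropic functional $\log W=S$, and maximality of $W_s$ becomes the familiar bound $S[h]\leq1+\log\bar h$.

\item \textit{Weibull process of fixed shape $k$.} Since $x^k$ is exponentially distributed, $\Delta=\lambda^k-1-k\log\lambda$. Equation (\ref{quadratic}) holds, so a concave functional exists for every $k>0$. The law $s=c\log m$ is admissible exactly when $k\leq1$ and $c\geq k$. Necessity follows from the limits $\lambda\to\infty$ and $\lambda\to0$, and sufficiency from $\lambda^k-1\leq k(\lambda-1)$. Equation (\ref{fisher}) only requires $c\geq k^2$, so it cannot replace Eq.~(\ref{adm}). For $c=k<1$, minimizing over $1/u$ in Eq.~(\ref{envelope}) gives
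\begin{equation}
\log W_s[h]=\log(k\gamma^k)-k-(1-k)\left[\langle\log x\rangle+\left(\frac{\gamma^k\langle x^k\rangle}{\bar h^k}\right)^{1/(1-k)}\right],
\end{equation}
where $\gamma=\Gamma(1+1/k)$ and the averages are over $h$.

\item \textit{Uniform process on $[2m/3,4m/3]$.} Now $\Delta(v,u)=\infty$ for $v\neq u$. Each member is the most probable distribution of a linear functional, yet no concave functional generates the process on any interval. A stable one exists by Theorem 1.
\end{enumerate}

\section{Thermodynamic Sampling of Processes}

The statements so far are variational. We now show that they describe limits of finite random systems. Let $x$ be an integer. The cluster ensemble \cite{M14,M19} consists of the vectors $\mathbf n=(n_1,n_2,\dots)$ of nonnegative integers with $\sum n_x=N$ and $\sum xn_x=M$. Their probabilities are
\begin{equation}\label{ensemble}
P(\mathbf n)=\frac{1}{\Omega_{M,N}}\frac{N!}{\prod_xn_x!}\,W[\mathbf n].
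\end{equation}
We say that $W$ \textit{samples} the process with equation of state $s:I\to\mathbb R$ if, whenever $N\to\infty$ and $M/N\to m\in I$,
\begin{equation}
\frac{\log\Omega_{M,N}}{N}\to s(m)\quad\text{and}\quad\left\|\frac{\mathbf n}{N}-f_m\right\|_1\to0\ \text{in probability}.
\end{equation}
If Eq.~(\ref{adm}) holds, all $f_m$ have the same support. We call a set of sizes \textit{aperiodic} if their differences have greatest common divisor one.

\begin{quote}
\textbf{Theorem 4.} \em Consider a process on the positive integers.

(i) Under the hypotheses of Theorem 1, the functional in Eq.~(\ref{Wstable}) samples it with equation of state $s$.

(ii) If $s$ is strictly admissible and the support is aperiodic, $W_s$ samples it with equation of state $s$, and for every $\eta>0$
\begin{equation}\label{conc}
P\left\{D(\mathbf n/N\,\|\,f_{M/N})\geq\eta\right\}\leq e^{-N\eta+o(N)} .
\end{equation}

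(iii) If any concave functional samples it with equation of state $s$, then $s$ is admissible.
\end{quote}

For aperiodic supports, finiteness of all $\sigma_J$ is thus necessary and sufficient for a process to be the thermodynamic limit of a concave cluster ensemble. Part (ii) applies to the aggregation processes of Theorem 3 when $c_1(0)>0$, since all sizes are then present at $t>0$.

\section{Conclusions}

A single stable selection functional can generate any continuous process, and stability places no restriction on a differentiable, strictly concave equation of state. Concavity of $\log W$ ties the two together. The gap between $\log\omega$ and its tangent must then be at least the relative entropy between the corresponding states. Such an equation of state exists exactly when fair driving accumulates bounded relative entropy on compact ranges, and broad classes of irreversible kinetics meet this condition.

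The results have three limits. A process must be indexed by its mean, because (a) assigns one distribution to each mean. The sampling theorem is proved only for integer $x$. Finally, our functionals reproduce the distributions of a kinetic model; we do not claim that they reproduce its finite-size fluctuations.

\appendix
\section{Supplementary Information}

We use Pinsker's inequality, $\|h-g\|_1\leq\sqrt{2D(h\|g)}$, and the joint lower semicontinuity of $D$ in $L^1$. By Pinsker's inequality, a process with an admissible function is continuous in $L^1$.

For $\psi$ as in Eq.~(\ref{deriv}) put $h_\eps=f_m(1+\eps\psi)$ and $b=\int x\psi f_m\,dx$. The mean of $h_\eps$ is $m+\eps b$. Since $D(h_\eps\|f_m)\leq\eps^2\|\psi\|_\infty^2$,
\[
S[h_\eps]=S[f_m]-\eps\int f_m\psi\log f_m\,dx+O(\eps^2).
\]
Once $\Phi[f_m]=s(m)$ is known, property (b) with $w=w_m$ is therefore equivalent to
\begin{equation}\label{bprime}
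\Phi[h_\eps]=s(m)+\eps b\,\beta(m)+o(\eps).
\end{equation}

\subsection{The Stable Functional (Theorem 1)}

The supremum in Eq.~(\ref{Wstable}) equals $\Phi[h]$. It is concave, because decompositions of two distributions combine into a decomposition of any mixture of them. The trivial decomposition and Jensen's inequality give
\begin{equation}\label{sandwich}
s(\bar h)-\rho[h]\leq\Phi[h]\leq s(\bar h).
\end{equation}
Thus $\Phi[f_m]=s(m)$. Also $\rho[h_\eps]=O(\eps^2)$, which proves Eq.~(\ref{bprime}).

It remains to prove uniqueness in (a). Fix $m$ and $\eta>0$. For $g\in\PP$ with $\bar g\in I$ let
\[
e[g]=B(\bar g,m)+\rho[g]\geq0 .
\]
If $e[g_n]\to0$, strict concavity gives $\bar g_n\to m$. There are then $u_n\to m$ with $\|g_n-f_{u_n}\|\to0$, and continuity gives $\|g_n-f_m\|\to0$. Hence there is $\theta>0$ such that $e[g]<\theta$ implies $\|g-f_m\|\leq\eta$. Since $\|g-f_m\|\leq2$ always, we have $\|g-f_m\|\leq\eta+2e[g]/\theta$ for every $g$. Averaging over a decomposition of $h$ and optimizing the decomposition yields
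\begin{equation}\label{unique}
\|h-f_m\|\leq\eta+\frac2\theta\left\{\ell_m(\bar h)-\Phi[h]\right\}.
\end{equation}
If $\bar h=m$ and $\Phi[h]=s(m)$, then $\|h-f_m\|\leq\eta$ for all $\eta$. Therefore $h=f_m$.

\subsection{Second Law with Remainder (Equation \ref{sharp})}

For $g,h\in\PP$ and $h_t=(1-t)g+th$ we have the identity
\[
S[h_t]=(1-t)S[g]+tS[h]+(1-t)D(g\|h_t)+tD(h\|h_t).
\]
Every concave $W$ therefore satisfies
\begin{equation}\label{mixing}
\Phi[h_t]\geq(1-t)\Phi[g]+t\Phi[h]+tD(h\|h_t).
\end{equation}
Suppose that $W$ generates the process. Take $g=f_u$, and let $h$ have mean $v\in I$ and $\Phi[h]>-\infty$. Then
\begin{equation}\label{mixs}
s\big(u+t(v-u)\big)\geq(1-t)s(u)+t\Phi[h]+tD(h\|h_t).
\end{equation}
The choice $h=f_v$ shows that $s$ is concave. For any supporting slope $\beta(u)$, the left side is then at most $s(u)+t\beta(u)(v-u)$. Subtracting $(1-t)s(u)$ and dividing by $t$ gives $\Phi[h]+D(h\|h_t)\leq\ell_u(v)$. Letting $t\to0$ and using lower semicontinuity proves Eq.~(\ref{sharp}). The choice $h=f_v$ now shows that $s$ is admissible.

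\subsection{The Envelope (Equation \ref{envelope})}

Let $s$ be admissible. For $h\in\PP$,
\[
\int h\log w_u\,dx=\ell_u(\bar h)-D(h\|f_u)-S[h].
\]
This lies in $[-\infty,\infty)$ and is affine in $h$. Hence $W_s$ is concave, and its functional $\Phi$ is
\begin{equation}\label{Phis}
\Phi_s[h]=\inf_{u\in I}\left\{\ell_u(\bar h)-D(h\|f_u)\right\}.
\end{equation}
If $\bar h=m$, the term $u=m$ gives $\Phi_s[h]\leq s(m)-D(h\|f_m)$. At $h=f_m$ every term is at least $s(m)$ by Eq.~(\ref{adm}). So $W_s$ generates the process. Comparing Eqs.~(\ref{sharp}) and (\ref{Phis}) proves that it is the largest concave functional that does.

Now let $(1+\delta)\Delta\leq B$ with $s$ differentiable. The term $u=m$ gives the upper bound in Eq.~(\ref{bprime}). For the lower bound put $L=\log(f_m/f_u)$ and $\Delta=\Delta(m,u)$. The negative part of $L$ satisfies
\[
\int f_mL^-dx\leq\int(f_u-f_m)^+dx\leq\min\{1,\sqrt{\Delta/2}\},
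\]
so
\begin{equation}\label{absL}
\int f_m|L|\,dx\leq\Delta+\min\{2,\sqrt{2\Delta}\}.
\end{equation}
Let $a=|\eps|\,\|\psi\|_\infty<\min\{1,\delta/4\}$. Using $a\sqrt{2\Delta}\leq\delta\Delta/4+2a^2/\delta$,
\begin{align*}
D(h_\eps\|f_u)&=D(h_\eps\|f_m)+\int h_\eps L\,dx\\
&\leq a^2+\Delta+a\big(\Delta+\sqrt{2\Delta}\big)\leq\alpha B(m,u)+(1+2/\delta)a^2,
\end{align*}
where $\alpha=(1+\delta/2)/(1+\delta)<1$. Since $\ell_u$ is affine and lies above $s$, for small $\eps$ we have
\begin{align*}
\ell_u(m+\eps b)-\alpha B(m,u)&=\alpha s(m)+(1-\alpha)\,\ell_u\!\left(m+\frac{\eps b}{1-\alpha}\right)\\
&\geq\alpha s(m)+(1-\alpha)\,s\!\left(m+\frac{\eps b}{1-\alpha}\right).
\end{align*}
The last expression does not depend on $u$ and equals $s(m)+\eps b\beta(m)+o(\eps)$. Inserting both estimates into Eq.~(\ref{Phis}) proves Eq.~(\ref{bprime}).

\subsection{Joining Local Equations of State}

This step is in the spirit of Hartman's local-to-global argument for differences of convex functions \cite{Hartman}. Let $[u,v]$ be the closed segment between $u$ and $v$, in either order. For a measure $\mu$ put
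\[
T_\mu(v,u)=\int_{[u,v]}|v-t|\,\mu(dt).
\]
If $s$ is concave with $-s''=\mu$, then for $v>u$
\[
B(v,u)=\{\beta(u)-s'(u+)\}(v-u)+\int_{(u,v)}(v-t)\,\mu(dt),
\]
and similarly for $v<u$. Hence $B\leq T_\mu$ for every supporting slope. Also $B\geq T_\mu/2$ when $\beta$ is the average of the two one-sided derivatives.

\begin{quote}
\textbf{Lemma.} \em Suppose that each compact interval $J\subset I$ carries a finite measure $\mu_J$ with $\Delta\leq T_{\mu_J}$ on $J\times J$. Then there is an admissible $s$ on $I$. If each $\mu_J$ has a bounded density, $s$ can be taken of class $C^\infty$.
\end{quote}

\textit{Proof.} Exhaust $I$ by compact intervals $J_1,J_2,\dots$, each in the interior of the next, and put $J_0=J_{-1}=\emptyset$. On $J_n\times J_n$ we have $\Delta\leq d_n=|J_n|\,\mu_{J_n}(J_n)$. For $n\geq3$ let $\gamma_n$ be the length of the shorter component of $J_{n-1}\setminus J_{n-2}$, and put $\gamma_1=\gamma_2=1$. The measure
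\[
\mu=\sum_{n\geq1}\left(2\mu_{J_n}+\frac{4d_n}{\gamma_n^2}\,dt\right)\Big|_{J_n\setminus J_{n-2}}
\]
is locally finite on $I$.

Given $u$ and $v$, let $n$ be the least index with $u,v\in J_n$. If $[u,v]$ misses $J_{n-2}$, then $T_\mu\geq2T_{\mu_{J_n}}\geq2\Delta$. Otherwise $[u,v]$ contains a component of $J_{n-1}\setminus J_{n-2}$. The integral of $|v-t|$ over that component is at least $\gamma_n^2/2$, so $T_\mu\geq2d_n\geq2\Delta$. Any $s$ with $-s''=\mu$ is therefore admissible. If the densities are bounded, $\mu$ has a locally bounded density, which we replace by a larger smooth one. \hfill$\square$

\subsection{Fair Driving (Completion of Theorem 2)}

If $s$ is admissible, every fair driving satisfies
\begin{equation}\label{telescope}
\E\sum_k\Delta(X_{k+1},X_k)\leq\E\sum_kB(X_{k+1},X_k)=s(m)-\E\,s(X_n).
\end{equation}
The right side is at most $s(m)-\min_Js$. Thus (ii) implies (iii).

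Conversely, suppose that $\sigma=\sigma_J$ is finite, and take $v'<u<v$ in $J$. Drive the mean from $u$ to $v$ with probability $p=(u-v')/(v-v')$, and to $v'$ otherwise. Continue with nearly optimal drivings from these two points, padding the shorter one with constant steps. This gives
\[
\sigma(u)\geq p\{\Delta(v,u)+\sigma(v)\}+(1-p)\{\Delta(v',u)+\sigma(v')\}.
\]
With $G(v)=\Delta(v,u)+\sigma(v)-\sigma(u)$, the inequality says that $G$ is finite and
\[
\frac{G(v)}{v-u}\leq\frac{G(v')}{v'-u}.
\]
Choose $\beta(u)$ between the supremum of the left side and the infimum of the right side. Then $G(v)\leq\beta(u)(v-u)$ for all $v\in J$. So $\sigma_J$ is admissible on the interior of $J$.

Given a compact $J$, apply this to a compact $J'\subset I$ whose interior contains $J$. The restriction of $-\sigma_{J'}''$ to $J$ is a finite measure that meets the hypothesis of the Lemma. Thus (iii) implies (ii).

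Finally, assume (ii), and let $s\geq0$ be admissible on the interior of $J$. If $X$ is a fair driving from an interior point $m$, then $m+(1-\eps)(X-m)$ stays in the interior. By Eq.~(\ref{telescope}) its expected sum is at most $s(m)$. Let $\eps\to0$. Continuity of the process and lower semicontinuity of $D$ give the same bound for $X$. Hence $\sigma_J(m)\leq s(m)$.

\subsection{Fisher Information (Corollary)}

(i) Add Eq.~(\ref{adm}) to its copy with $u$ and $v$ exchanged, and use $(y-z)\log(y/z)\geq4(\sqrt y-\sqrt z)^2$. For $u<v$,
\[
4\left\|\sqrt{f_v}-\sqrt{f_u}\right\|_2^2\leq\{\beta(u)-\beta(v)\}(v-u).
\]
For disjoint intervals $(u_i,v_i)$ in $[m_1,m_2]\subset I$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_i\big\|\sqrt{f_{v_i}}-\sqrt{f_{u_i}}\big\|_2\Big)^2\leq\frac{\beta(m_1)-\beta(m_2)}{4}\sum_i(v_i-u_i).
\]
So $\sqrt{f_m}$ is a locally absolutely continuous curve in a Hilbert space, and is differentiable almost everywhere. Dividing the first inequality by $(v-u)^2$ gives $\FI\leq-\beta'$ almost everywhere. The derivative of the monotone function $\beta$ is locally integrable.

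(ii) Let $R$ be the uncentered Hardy--Littlewood maximal function of $\sqrt{\FI}\,\mathbf 1_J$. The maximal operator is bounded on $L^2$ \cite{Stein}, so $R^2$ is integrable. Put $C=(1+\sqrt{C_J})^2$. For $u,v\in J$ and every $t\in[u,v]$,
\[
\Delta(v,u)\leq\int\frac{(f_v-f_u)^2}{f_u}\,dx\leq C\left\|\sqrt{f_v}-\sqrt{f_u}\right\|_2^2\leq\frac C4(v-u)^2R(t)^2 .
\]
Averaging over $t$ with weight $2|v-t|/(v-u)^2$ shows that $\mu_J=(C/2)R^2dt$ meets the hypothesis of the Lemma.

(iii) Under Eq.~(\ref{quadratic}) the Lemma applies with $\mu_J=2C_J\,dt$ and gives a smooth admissible $s$. Then $2s$ is strictly admissible, and Theorem 2 applies. The converse follows from Eq.~(\ref{adm}) and Taylor's theorem.

\subsection{Jump Processes (Theorem 3(i))}

We use the time rescaling familiar from kinetic uncertainty relations \cite{DB}. Let $r(x)$ be the total jump rate, and let $Q_t$ be the law of the trajectory on $[0,t]$ rescaled to unit duration. Under $Q_t$ the rate is $tr(x)$, while the initial law and the jump probabilities do not depend on $t$. For a trajectory $Y$ with $n$ jumps,
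\[
\log\frac{dQ_{t'}}{dQ_t}=n\log\frac{t'}{t}-(t'-t)\int_0^1r(Y_\tau)\,d\tau .
\]
Under $Q_{t'}$ the mean of $n$ is $A(t')$ and the mean of the integral is $A(t')/t'$. Passing to the endpoint $Y_1$ cannot increase relative entropy, so
\begin{equation}
D(p_{t'}\|p_t)\leq A(t')\left(\frac{t}{t'}-1-\log\frac{t}{t'}\right).
\end{equation}
On a compact interval of positive times this is $O((t'-t)^2)$. Time is a locally Lipschitz function of the mean, and Eq.~(\ref{quadratic}) follows.

\subsection{Aggregation (Theorem 3(ii))}

Put $\Lambda_x=\sum_jK_{xj}c_j$. When multiplied by $x$ and summed, the gain and loss terms of Eq.~(\ref{smol}) each give $\sum_{ij}iK_{ij}c_ic_j\leq\kappa M_1M_2$. Hence $M_1$ is constant and $\sum_xx|\dot c_x|\leq2\kappa M_1M_2$. It follows that $\Lambda_x$ and $\dot c_x$ are locally Lipschitz on $[0,T)$, with
\begin{equation}\label{Lambda}
\Lambda_x\leq\kappa M_1x,\qquad|\dot\Lambda_x|\leq2\kappa^2M_1M_2\,x\quad\text{a.e.}
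\end{equation}
Also $\dot M_0=-\frac12\sum_{ij}K_{ij}c_ic_j$ is continuous and negative. The mean $M_1/M_0$ thus has a continuous, positive derivative.

We bound $\dot c_x/c_x$ by a comparison argument for the linearized operator
\[
(\mathcal Lz)_x=\sum_{i+j=x}K_{ij}z_ic_j-\Lambda_xz_x .
\]
Equation (\ref{smol}) and the symmetry of $K$ give three identities:
\[
(\mathcal Lc)_x=2\dot c_x+\Lambda_xc_x,\qquad(\mathcal L\dot c)_x=\ddot c_x+\dot\Lambda_xc_x,\qquad\big(\mathcal L(xc)\big)_x=x\dot c_x .
\]
Define
\[
a(t)=1+\int_0^t\left\{\kappa M_1+2\kappa^2\tau M_1M_2(\tau)\right\}d\tau,\qquad z_x^\pm=a\,xc_x\pm(c_x+t\dot c_x).
\]
The identities and Eq.~(\ref{Lambda}) yield, almost everywhere,
\[
\dot z_x^\pm-(\mathcal Lz^\pm)_x=\left\{\dot a\,x\mp(\Lambda_x+t\dot\Lambda_x)\right\}c_x\geq0 .
\]
Initially $z_x^\pm(0)=(x\pm1)c_x(0)\geq0$. If $z_i^\pm\geq0$ for all $i<x$, then $\dot z_x^\pm\geq-\Lambda_xz_x^\pm$, and so $z_x^\pm\geq0$. By induction on $x$,
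\begin{equation}\label{harnack}
|\dot c_x(t)|\leq\frac{a(t)+1}{t}\,x\,c_x(t).
\end{equation}

Fix a compact interval in $(0,T)$. There $\dot M_0/M_0$ is bounded, so $|\dot p_t(x)|\leq Cx\,p_t(x)$ with $C$ independent of $x$ and $t$. By Gronwall's inequality the support of $p_t$ is constant, and on it $|\log(p_{t'}(x)/p_t(x))|\leq Cx|t'-t|$. Therefore
\begin{align*}
D(p_{t'}\|p_t)+D(p_t\|p_{t'})&\leq C|t'-t|\sum_xx\,|p_{t'}(x)-p_t(x)|\\
&\leq C^2(t'-t)^2\sup\frac{M_2}{M_0}.
\end{align*}
Changing the parameter from time to the mean proves Eq.~(\ref{quadratic}).

\subsection{The Cluster Ensemble (Theorem 4)}

Write $y=M/N$, and call $h=\mathbf n/N$ a \textit{type}. The number of types is at most the number of partitions of $M$, which is less than $e^{\pi\sqrt{2M/3}}$ \cite{Apostol}. A type contains at most $\sqrt{2M}$ distinct sizes. The standard bounds on multinomial coefficients \cite{Cover} then give
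\begin{equation}\label{types}
(N+1)^{-\sqrt{2M}}\,e^{N\Phi[h]}\leq\frac{N!}{\prod_xn_x!}\,W[\mathbf n]\leq e^{N\Phi[h]} .
\end{equation}
When $y$ is bounded, the number of types and the prefactor are both $e^{o(N)}$.

\textit{Approximation by types.} Let $f$ have mean $m$ and aperiodic support, let $0<\eps<1$, and let $y\to m$. We claim that there is a finite subset $F$ of the support such that, for all large $N$, some type $h$ is supported on $F$ and satisfies $|h-f|\leq\eps f$ there. This implies $\|h-f\|_1\leq2\eps$.

Fix two sizes $x_0,x_1$ in the support, and take a large finite aperiodic $F$ that contains them. Restrict $f$ to $F$, and correct its values at $x_0$ and $x_1$ to obtain total one and mean $y$. The corrections are $O(\sum_{x\notin F}xf(x)+|y-m|)$, with a constant that depends only on $x_0$ and $x_1$. They are below $\eps f/2$ when $F$ and $N$ are large. Multiply by $N$ and round to integers with sum $N$. The total mass now differs from $M$ by a bounded integer. By B\'ezout's identity, a bounded number of moves of single clusters between sizes in $F$ removes this difference. All counts are of order $N$, so the claim follows.

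\textit{Part (i).} Since $I$ is open, $m>1$. Apply the claim to the mixture of $f_m$, with weight $1-\eps$, and the geometric distribution of mean $m$, with weight $\eps$. This gives types with $\rho[h]\leq16\eps^2+(y-m)^2$. Since $\eps$ is arbitrary, Eqs.~(\ref{sandwich}) and (\ref{types}) show that $N^{-1}\log\Omega_{M,N}\to s(m)$. By Eq.~(\ref{unique}), types with $\|h-f_m\|\geq2\eta$ have $\Phi[h]\leq\ell_m(y)-\theta\eta/2$. Their total probability is therefore exponentially small. On the integers $\|\cdot\|_1\leq2\|\cdot\|$, which completes the proof.

\textit{Part (ii).} Fix $0<\eps<\min\{\delta,1/e\}$. We have $f_y\to f_m$ in $L^1$. The claim, applied to $f_m$ with $\eps/2$, therefore gives for large $N$ a type $h$ supported on $F$ with $|h-f_y|\leq\eps f_y$ there. Then $D(h\|f_y)\leq\eps$, and the omitted probability $\tau=\sum_{x\notin F}f_y(x)$ is at most $\eps$.

For any $u\in I$ put $L=\log(f_y/f_u)$. The log-sum inequality gives $\sum_{x\notin F}f_yL\geq\tau\log\tau$. Together with Eq.~(\ref{absL}), this gives
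\begin{align*}
D(h\|f_u)&\leq\eps+\sum_{x\in F}f_yL+\eps\sum_xf_y|L|\\
&\leq(1+\eps)\Delta(y,u)+3\eps+\eps\log(1/\eps).
\end{align*}
Since $(1+\eps)\Delta\leq B$, Eq.~(\ref{Phis}) yields $\Phi_s[h]\geq s(y)-3\eps-\eps\log(1/\eps)$. On the other hand, every type $g$ satisfies $\Phi_s[g]\leq s(y)-D(g\|f_y)$. By Eq.~(\ref{types}) these two bounds give $\log\Omega_{M,N}=Ns(y)+o(N)$ and Eq.~(\ref{conc}). Pinsker's inequality gives convergence to $f_m$.

\textit{Part (iii).} Fix $u,v\in I$. In ensembles with $M/N\to u$, at least half of the probability lies on types within distance $o(1)$ of $f_u$. There are only $e^{o(N)}$ types, so we can choose $g_N\to f_u$ with $\Phi[g_N]\geq s(u)-o(1)$. Choose $h_N\to f_v$ with $\Phi[h_N]\geq s(v)-o(1)$ in the same way.

For $0<t<1$ put $t_N=\lfloor tN\rfloor/N$. The mixture $(1-t_N)g_N+t_Nh_N$ is a type with $N^2$ clusters, and its mean tends to $(1-t)u+tv$. Its weight is at most the partition function of its ensemble. Equations (\ref{types}) and (\ref{mixing}), with lower semicontinuity, give
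\[
s\big((1-t)u+tv\big)\geq(1-t)s(u)+ts(v)+tD\big(f_v\,\|\,(1-t)f_u+tf_v\big).
\]
This is Eq.~(\ref{mixs}) with $h=f_v$ and $s(v)$ in place of $\Phi[h]$. The argument that follows that equation shows that $s$ is admissible.

\end{document}
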